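\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\acts}{\curvearrowright}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\cdim}{conf.dim}
\DeclareMathOperator{\AR}{AR}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Hdim}{Hdim}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}

\begin{document}

\title[An elementary proof of rigidity]{An elementary proof of rigidity for convex-cocompact actions in rank one}
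\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 53C24, 53C35; Secondary: 30L10, 53C17}
\keywords{convex-cocompact action, rank-one symmetric space, conformal dimension}

\begin{abstract}
David and Kinneberg proved that the limit set of a convex-cocompact action on a non-compact rank-one symmetric space is minimal for Ahlfors regular conformal dimension only if it bounds a symmetric subspace. We give a short proof of their theorem that uses no modulus estimates, Poincar\'e inequalities, differentiation of Lipschitz maps, or quasiconformal rigidity. An explicit change of metric lowers the dimension of the limit set unless one of its blow-ups is a union of parallel horizontal lines. In that case, the limit set is a Carnot subgroup together with the point at infinity, and geodesic symmetries produce the subspace.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

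Bowen \cite{Bo79} discovered that Hausdorff dimension detects the Fuchsian groups among the quasi-Fuchsian ones: a limit circle of dimension $1$ must be round. Bourdon \cite{Bou} and Bonk--Kleiner \cite{BKqf} extended this to convex-cocompact actions of uniform rank-one lattices on $\CAT(-1)$ spaces.

For a hyperbolic group $\Gamma$ that is not known to be a lattice, the dimension of the limit set $\Lambda(\Gamma)$ should be compared with the Ahlfors regular conformal dimension of $\partial \Gamma$. The resulting rigidity theorem is due to Bonk and Kleiner \cite[Theorem 1.4]{BKconf} for real hyperbolic spaces, and to David and Kinneberg in general.

\begin{theorem}[\cite{DK}, Theorem 1.4]\label{mainthm}
Suppose that a non-elementary Gromov hyperbolic group $\Gamma$ acts convex-cocompactly on a non-compact rank-one symmetric space $X$. Then
$$\Hdim(\Lambda(\Gamma)) \geq \cdim_{\AR}(\partial \Gamma).$$
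The two sides are equal if and only if $X$ contains a $\Gamma$-invariant isometric copy of a non-compact rank-one symmetric space $S$ whose quotient by $\Gamma$ is compact.
\end{theorem}

\begin{remark}
As in \cite{DK}, rank-one symmetric spaces are scaled to have maximal sectional curvature $-1$. This applies to $S$ as well as to $X$. In particular, a complex line in complex hyperbolic space, which has curvature $-4$, does not count as a copy of $\Hy^2_\R$.
\end{remark}

The only earlier proof that we know is the one in \cite{DK}. When the common dimension exceeds $1$, it starts from the theorem of Bonk--Kleiner \cite{BKconf}, which rests on work of Keith--Laakso \cite{KL}, that $\Lambda(\Gamma)$ satisfies a Poincar\'e inequality. The theory of Lipschitz differentiability spaces \cite{Ch99, CKS15} is then used to show that a tangent of $\Lambda(\Gamma)$ is a Carnot group, and this group is identified by a theorem of Cowling--Ottazzi \cite{CO15}. The space $S$ is finally embedded in $X$ by means of the rigidity theorems of Sullivan--Tukia, Chow, Pansu, and Bourdon \cite{Tu86, Ch96, Pa89, Bou}. Dimensions at most $1$ are treated separately, using \cite{BKqf}.

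Our goal is to prove Theorem \ref{mainthm} without any of these results. To show that equality implies rigidity, we use only the upper half-space model of $X$ and the standard properties of limit sets, both recalled in Section \ref{prelims}. The converse follows, as in \cite{DK}, from Pansu's computation of the conformal dimension of $\partial S$.

The proof has two parts. First, we show directly that the dimension of an Ahlfors regular space can be lowered if every small ball contains a point through which no approximate geodesic passes (Theorem \ref{drop}). In the equality case, therefore, some blow-up of the limit set is preserved by the flow of a left-invariant horizontal vector field. Second, we choose a blow-up for which the space of such fields is as large as possible. By maximality, $\Gamma$ preserves the distribution that they span, and this forces the blow-up to be a single leaf. It is then easy to see that the geodesics with both endpoints in $\Lambda(\Gamma)$ fill out a totally geodesic submanifold.

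Several of the ideas have precedents. Theorem \ref{drop} is a relative of the Keith--Laakso theorem \cite[Corollary 1.0.2]{KL}, and its hypothesis resembles Laakso's line-fitting criterion for snowflakes (see \cite{TW}). Its proof follows the familiar plan of redistributing mass scale by scale and deriving a metric from the limit measure \cite{VK, DS, KL}. We keep this short by using widely separated scales and by checking the triangle inequality with test functions. For subsets of Euclidean space, David and Eriksson-Bique \cite{DEB} deduced a splitting like that of Proposition \ref{split} from \cite{KL} and Alberti representations. That blow-ups of a limit set are again limit sets is \cite[Proposition 3.1]{BKqf}; we reprove what we need. Aiming for a Carnot subgroup is the idea of \cite{DK}, and the use of symmetries at the end is in the spirit of \cite{BS}.

Section \ref{prelims} fixes notation and collects the background. Theorem \ref{drop} is proved in Section \ref{lowering}, and Theorem \ref{mainthm} in Section \ref{mainproof}.

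\section{Preliminaries}\label{prelims}

Open and closed balls are denoted by $B(x,r)$ and $\overline{B}(x,r)$. A compact metric space $Z$ is \textit{Ahlfors $Q$-regular}, where $Q>0$, if it carries a Borel measure $\mu$ with $\mu(\overline{B}(x,r)) \asymp r^Q$ for all $x \in Z$ and $0<r \leq \diam Z$. It is enough to check this for small $r$. Such a measure is comparable to $Q$-dimensional Hausdorff measure, and $\Hdim(Z) = Q$.

A homeomorphism $f$ between metric spaces is \textit{quasisymmetric} if there is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(x,y) \leq t\, d(x,z)$ implies $d(f(x),f(y)) \leq \eta(t)\, d(f(x),f(z))$. The number $\cdim_{\AR}(Z)$ is the infimum of those $q$ for which $Z$ is quasisymmetric to an Ahlfors $q$-regular space. See \cite{He01} for background.

\subsection{The upper half-space model}

The facts in this subsection are classical; see \cite{CDKR} and, for the distance formula in a different normalization, \cite[Section 2]{ADY}. We have $X = \Hy^n_\F$, where $\F$ is the algebra of real numbers, complex numbers, quaternions, or octonions, and $n \geq 2$ (with $n=2$ in the last case). Let $\G = \F^{n-1} \times \im \F$ be the Carnot group with multiplication and dilations
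$$(v,z)\cdot(v',z') = (v+v',\, z+z'+2\im\langle v,v'\rangle), \qquad \delta_t(v,z) = (tv,t^2z),$$
where $\langle v,v' \rangle = \sum v_i \overline{v_i'}$. We write $0$ for the identity and $v$ for $(v,0)$, and we regard $V_1 = \F^{n-1}$ as a real vector space. Each $v \in V_1$ defines a left-invariant vector field $\xi_v$ with flow $x \mapsto x \cdot tv$. These fields span the \textit{horizontal distribution}. Set
$$A(v,z) = |v|^2 + z \in \F, \qquad \|x\| = |A(x)|^{1/2}, \qquad d(x,y) = \|x^{-1}\cdot y\|.$$

One can identify $X$ with $\G \times (0,\infty)$, and $\partial X$ with $\G \cup \{\infty\}$, so that
\begin{equation}\label{dist}
\cosh d_X\big((x,s),(y,t)\big) = \frac{|s^2+t^2+A(x^{-1}\cdot y)|}{2st}.
\end{equation}
The vertical line $\{x\} \times (0,\infty)$ is the geodesic from $x$ to $\infty$. For non-zero $v \in V_1$, formula \eqref{dist} shows that $\R v \times (0,\infty)$ is an isometric copy of $\Hy^2_\R$. It also shows that the visual metric $d_p(x,y) = e^{-(x,y)_p}$ based at $p = (0,1/r)$ is given on $\G$ by
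\begin{equation}\label{visual}
r^{-1} d_p(x,y) = \frac{d(x,y)}{|1+r^2A(x)|^{1/2}\,|1+r^2A(y)|^{1/2}}.
\end{equation}

The group $\Isom(X)$ is transitive on unit tangent vectors. It acts on $\partial X$ by diffeomorphisms that preserve the horizontal distribution. The stabilizer of $\infty$ contains the left translations and dilations of $\G$, and an isometry that fixes both $0$ and $\infty$ acts on $\G$ as a group automorphism.

We need the equality case in Cygan's proof \cite{Cy} that $d$ is a metric.

\begin{lemma}\label{triangle}
For $x,x' \in \G \setminus \{0\}$ we have $\|x\cdot x'\| \leq \|x\|+\|x'\|$. Equality holds only if $x$ and $x'$ are positive multiples of a single vector in $V_1$.
\end{lemma}

\begin{proof}
If $x = (v,z)$ and $x' = (v',z')$, then $A(x\cdot x') = A(x)+A(x')+2\langle v,v'\rangle$. Hence
$$\|x\cdot x'\|^2 \leq \|x\|^2+\|x'\|^2+2|v||v'| \leq (\|x\|+\|x'\|)^2.$$
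Equality forces $|v| = \|x\|$ and $|v'| = \|x'\|$, so that $z=z'=0$. It then forces $\langle v,v' \rangle = |v||v'|$.
\end{proof}

\subsection{Limit sets}

Let $\Gamma \acts X$ be as in Theorem \ref{mainthm}. Thus the action is isometric and properly discontinuous, and it is cocompact on a closed, convex, invariant set $C \subset X$. The limit set $\Lambda = \Lambda(\Gamma)$ is the boundary at infinity of $C$, equipped with a visual metric. The set $C$ contains all geodesics with both endpoints in $C \cup \Lambda$. It is standard that $\Lambda$ is Ahlfors regular of positive dimension, that it is quasisymmetric to $\partial \Gamma$, and that every $\Gamma$-orbit in $\Lambda$ is dense; see \cite{Bou95, Coor}.

Let
$$\PP = \{ g\Lambda \cap \G \,:\, g \in \Isom(X) \text{ and } 0,\infty \in g\Lambda\}.$$
The members of $\PP$ are closed subsets of $\G$. If $x \in E \in \PP$ and $t>0$, then $\delta_t(x^{-1}\cdot E) \in \PP$. We write $E_j \to E$ if $E_j \cup \{\infty\}$ converges to $E \cup \{\infty\}$ in the Hausdorff sense in $\partial X$.

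\begin{lemma}\label{compact}
Let $o = (0,1) \in X$, and let $g_j \in \Isom(X)$ satisfy $g_j^{-1}(o) \in C$. Then a subsequence of $g_j\Lambda$ converges in the Hausdorff sense to $g\Lambda$, for some $g \in \Isom(X)$. In particular, every sequence in $\PP$ has a subsequence that converges in $\PP$.
\end{lemma}

\begin{proof}
By cocompactness, there are $\gamma_j \in \Gamma$ for which the points $(g_j\gamma_j)^{-1}(o)$ remain bounded. A subsequence of $g_j\gamma_j$ then converges to some $g$, and $g_j\gamma_j\Lambda = g_j\Lambda$. For the last statement, note that $o$ lies on the geodesic from $0$ to $\infty$.
\end{proof}

\section{Lowering the dimension of an Ahlfors regular space}\label{lowering}

In this section, $(Z,d)$ is an arbitrary compact Ahlfors $Q$-regular space. An \textit{$s$-chain} is a finite sequence $x_0,\ldots,x_l$ in $Z$ with $d(x_{i-1},x_i) \leq s$ for each $i$. Its \textit{length} is $\sum_i d(x_{i-1},x_i)$.

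\begin{definition}
A point $h \in Z$ is \textit{$(\e,r)$-straight} if it belongs to an $\e r$-chain $x_0,\ldots,x_l$ in $B(h,2r)$ that has both endpoints outside $B(h,r)$ and has length at most $d(x_0,x_l)+\e r$.
\end{definition}

\begin{theorem}\label{drop}
Suppose there is $\e_0>0$ such that, for all sufficiently small $r$, every ball of radius $r$ in $Z$ contains a point that is not $(\e_0,r)$-straight. Then $\cdim_{\AR}(Z)<Q$.
\end{theorem}

The idea is that distances can be shrunk near a non-straight point without creating a shortcut. At each scale, we take mass away from such points and spread it over the rest of the space. The surplus there pays for a decrease in the exponent.

We may assume that $\diam Z = 1$. Let $\mu$ be an Ahlfors $Q$-regular measure, and fix $0<\e<1/2$ with $4\e \leq \e_0$. We use three more parameters, chosen in this order: a small $\tau \in (0,1/2)$; a small $\lambda \in (0,\e/100)$; and an exponent $q \in [Q/2,Q)$ so close to $Q$ that
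\begin{equation}\label{qdef}
(1+2\tau)\lambda^{Q-q} \geq 1+\tau.
\end{equation}
Put $r_n = \lambda^n$.

\subsection{The weights}

For $n \geq 1$, take a maximal $6r_n$-separated subset of $Z$, and move each of its points by less than $r_n$ to a point that is not $(4\e,r_n)$-straight. This is possible if $\lambda$ is small. The resulting set $Z_n$ is $4r_n$-separated, and $Z$ has a partition into Borel sets $P_h$, $h \in Z_n$, with
$$B(h,2r_n) \subset P_h \subset B(h,7r_n).$$
Let $\beta_h(x) = \max\{0,\,1-d(x,h)/(\e r_n)\}$. Define $u_0 = 1$ and
$$u_n = \Big(1+2\tau-\sum_{h \in Z_n} c_h\beta_h\Big)u_{n-1}, \qquad \text{where} \quad c_h = \frac{2\tau\int_{P_h} u_{n-1}\,d\mu}{\int \beta_h u_{n-1}\,d\mu}.$$
The coefficients are chosen so that
\begin{equation}\label{mass}
\int_{P_h} u_n \,d\mu = \int_{P_h} u_{n-1}\,d\mu \qquad \text{for } h \in Z_n.
\end{equation}

We check by induction that $0<c_h \leq 1/2$. Suppose this holds at all levels $k<n$. The bumps of a given level have disjoint supports, so $u_k/u_{k-1}$ takes values in $[1/2,2]$ and has a $1/(\e r_k)$-Lipschitz logarithm. Summing over $k$, we find that $\log u_{n-1}$ is $2/(\e r_{n-1})$-Lipschitz. If $e^{28\lambda/\e} \leq 1+\tau$, it follows that
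\begin{equation}\label{osc}
u_{n-1}(y) \leq (1+\tau)u_{n-1}(x) \qquad \text{whenever } d(x,y) \leq 14r_n.
\end{equation}
Hence $c_h \leq 8\tau\,\mu(B(h,7r_n))/\mu(B(h,\e r_n/2))$ for $h \in Z_n$. This is at most $1/2$ if $\tau$ is small in terms of $\e$, $Q$, and the regularity constant of $\mu$, which completes the induction.

Now define
$$\rho_n = (r_n^Q u_n)^{1/q} \qquad \text{and} \qquad w_n = \rho_n/r_n = (r_n^{Q-q}u_n)^{1/q}.$$
The ball $B(x,r_n)$ will have size about $\rho_n(x)$ in the new metric. Since $1/2 \leq \lambda^{Q-q} \leq 1$ and $q \geq Q/2$, the bounds above give a constant $K \geq 1$, \textit{depending only on $\e$ and $Q$}, such that for all $n \geq 1$,
\begin{equation}\label{harnack}
K^{-1}w_{n-1} \leq w_n \leq Kw_{n-1}, \qquad w_n(y) \leq Kw_n(x) \ \text{ if } d(x,y) \leq r_{n-1}.
\end{equation}
We require that $\lambda \leq 1/(32K^5)$. In particular,
\begin{equation}\label{decay}
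K^{-1}\lambda\,\rho_{n-1} \leq \rho_n \leq K\lambda\,\rho_{n-1} \leq \rho_{n-1}/2.
\end{equation}
Finally, \eqref{qdef} and \eqref{osc} show that the weights do not decrease away from the bumps: for $h \in Z_n$,
\begin{equation}\label{gain}
w_n(x) \geq w_{n-1}(y) \qquad \text{if } x,y \in B(h,2r_n) \text{ and } x \notin B(h,\e r_n).
\end{equation}
Likewise, $w_n(x) \geq w_{n-1}(x)$ if $x$ lies in none of the balls $B(h,\e r_n)$.

\subsection{Test functions}

Call a function $f \colon Z \to \R$ \textit{$n$-admissible} if
$$f(x)-f(y) \leq w_n(x)\,d(x,y) \qquad \text{whenever } d(x,y) \leq \e r_n.$$
Let $M = 4K^2$. The following lemma is the only place where non-straightness is used.

\begin{lemma}\label{refine}
If $f$ is $(n-1)$-admissible, then there is an $n$-admissible function $\tilde f$ with $|\tilde f-f| \leq M\rho_n$.
\end{lemma}

\begin{proof}
Write $r = r_n$ and $U = \bigcup_{h \in Z_n} B(h,r)$. Consecutive points of an $\e r$-chain cannot lie in different balls of this union. We claim that every $\e r$-chain with endpoints outside $U$ satisfies
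\begin{equation}\label{chain}
f(x_l)-f(x_0) \leq W(x_0,\ldots,x_l) := \sum_{i=1}^l w_n(x_i)\,d(x_{i-1},x_i).
\end{equation}
By subdividing, we may assume that all interior points of the chain are in $U$. If there are none, then \eqref{chain} holds because $w_n \geq w_{n-1}$ outside $U$. Otherwise, the chain lies in $B(h,2r)$ for some $h \in Z_n$. As $4r \leq \e r_{n-1}$, we have $f(x_l)-f(x_0) \leq w_{n-1}(x_l)\,d(x_0,x_l)$. By \eqref{gain}, it is thus enough to show that
$$\Sigma := \sum_{i \geq 1 \,:\, x_i \notin B(h,\e r)} d(x_{i-1},x_i) \ \geq\ d(x_0,x_l).$$
This is the triangle inequality if the chain misses $B(h,\e r)$. If it does not, replace everything from its first point to its last point in $B(h,\e r)$ by the single point $h$. The result is a $2\e r$-chain through $h$ of length at most $\Sigma+4\e r$. Since $h$ is not $(4\e,r)$-straight, this length exceeds $d(x_0,x_l)+4\e r$. This proves \eqref{chain}.

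Now take an arbitrary $\e r$-chain. By \eqref{harnack}, we have $|f(x)-f(y)| \leq M\rho_n(x)$ for any $x,y$ in a common ball $B(h,2r)$. Apply this to the portions of the chain up to its first point outside $U$ and from its last such point on, and apply \eqref{chain} in between. (A chain with no point outside $U$ lies in a single ball.) We obtain
$$f(x_l)-f(x_0) \leq M\rho_n(x_0)+W(x_0,\ldots,x_l)+M\rho_n(x_l).$$
As in McShane's extension formula, let
$$\tilde f(x) = \inf\big\{f(x_0)+M\rho_n(x_0)+W(x_0,\ldots,x_l)\big\},$$
where the infimum is over all $\e r$-chains with $x_l = x$. The last inequality gives $\tilde f \geq f-M\rho_n$, and one-point chains give $\tilde f \leq f+M\rho_n$. Appending $x$ to chains that end at $y$ shows that $\tilde f$ is $n$-admissible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{drop}}]
Implicit constants may now depend on all of the parameters. The \textit{level} of a pair $x \neq y$ is the integer $n \geq 1$ with $r_n<d(x,y) \leq r_{n-1}$. For such a pair, set $\rho(x,y) = \rho_n(x)$, and set $\rho(x,x)=0$. Define
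$$D(a,b) = \sup\big\{|f(a)-f(b)| \,:\, |f(x)-f(y)| \leq \rho(x,y) \text{ for all } x,y \in Z\big\}.$$
This is a pseudometric, and $D \leq \rho$.

We first show that $D \gtrsim \rho$. Fix a pair $a,b$ of level $m$, and let
$$f_m(x) = K^{-1}w_m(a)\min\{d(a,x),r_m\}.$$
This function is $m$-admissible, since it is constant outside $B(a,r_m)$ and $w_m \geq K^{-1}w_m(a)$ on $B(a,2r_m)$. Repeated use of Lemma \ref{refine} gives $k$-admissible functions $f_k$ for all $k \geq m$. By \eqref{decay}, they converge to a function $f$ with $|f-f_k| \leq 2M\rho_{k+1}$. Both $\rho_{m+1}(a)$ and $\rho_{m+1}(b)$ are at most $K^2\lambda\rho_m(a)$, so
$$f(b)-f(a) \geq (K^{-1}-4MK^2\lambda)\rho_m(a) \geq (2K)^{-1}\rho(a,b).$$
On the other hand, let $x,y$ be any pair, let $n$ be its level, and put $k = \max\{m,n-2\}$. Then
$$|f_k(x)-f_k(y)| \leq \rho_k(x)+\rho_k(y).$$
Indeed, if $k = n-2$, then $d(x,y) \leq \e r_k$ and this follows from admissibility. If $k=m$, the left side is at most $K^{-1}\rho_m(a)$ and vanishes unless $x$ or $y$ is in $B(a,r_m)$, so it follows from \eqref{harnack}. As $k \geq n-2$, we conclude from \eqref{harnack} and \eqref{decay} that
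$$|f(x)-f(y)| \leq (1+M)(\rho_k(x)+\rho_k(y)) \lesssim \rho(x,y).$$
A fixed multiple of $f$ is therefore a competitor in the definition of $D$. Thus $D$ is a metric and $D \asymp \rho$.

If the pairs $x,y$ and $x,z$ have levels $n$ and $k$, then by \eqref{decay},
$$\frac{d(x,y)}{d(x,z)} \asymp \lambda^{n-k} \qquad \text{and} \qquad \frac{D(x,y)}{D(x,z)} \asymp \frac{\rho_n(x)}{\rho_k(x)} \leq \max\big\{2^{k-n},(K/\lambda)^{k-n}\big\}.$$
Hence the identity map $(Z,d) \to (Z,D)$ is quasisymmetric.

It remains to show that $(Z,D)$ is Ahlfors $q$-regular. The measures $\nu_k = u_k\mu$ have the same total mass; let $\nu$ be a weak limit of a subsequence. By \eqref{mass}, the passage from $\nu_{k-1}$ to $\nu_k$ moves mass only within sets of diameter at most $14r_k$. Since $\sum_{k>n}14r_k<r_n/4$, we have
$$\nu_n(B(x,r_n/2)) \leq \nu(\overline{B}(x,r_n)) \leq \nu_n(B(x,2r_n)),$$
where the balls are those of $d$. By \eqref{harnack}, this gives $\nu(\overline{B}(x,r_n)) \asymp r_n^Qu_n(x) = \rho_n(x)^q$ for $n \geq 1$. Given a small $t>0$, choose $n$ with $\rho_{n+1}(x) \leq t<\rho_n(x)$. Then $\{y : \rho(x,y) \leq t\} = \overline{B}(x,r_n)$, and by \eqref{decay} its $\nu$-measure is comparable to $t^q$. As $D \asymp \rho$, the same is true of $D$-balls of radius $t$. Thus $\cdim_{\AR}(Z) \leq q<Q$.
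\end{proof}

\section{Limit sets of minimal Hausdorff dimension}\label{mainproof}

We return to the action $\Gamma \acts X$, and $d$ is again the metric on $\G$. For $E \in \PP$, let
$$V(E) = \{v \in V_1 \,:\, E \cdot tv \subset E \text{ for all } t \in \R\}.$$
This is a real subspace of $V_1$, being the intersection of $V_1$ with the Lie algebra of the closed subgroup $\{x \in \G : E\cdot x = E\}$.

\begin{prop}\label{split}
If $\Hdim(\Lambda) = \cdim_{\AR}(\Lambda)$, then $V(E') \neq \{0\}$ for some $E' \in \PP$.
\end{prop}

\begin{proof}
Fix $p \in C$. By Theorem \ref{drop}, there are balls $B(x_j,r_j)$ in $(\Lambda,d_p)$, with $r_j<1/j$, all of whose points are $(1/j,r_j)$-straight. Choose isometries $g_j$ with $g_j(p) = (0,1/r_j)$ and $g_j(x_j) = 0$. Let $d_j = r_j^{-1}d_{g_j(p)}$. In the space $(g_j\Lambda,d_j)$, every point of the open unit ball about $0$ is $(1/j,1)$-straight. By \eqref{visual}, we have $d_j \to d$ uniformly on bounded subsets of $\G$, and for large $j$ the $d_j$-ball of radius $3$ about $0$ lies in the $d$-ball of radius $4$.

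The point $g_j^{-1}(o)$ lies on the ray from $p$ to $x_j$, so by Lemma \ref{compact} we may assume that $g_j\Lambda \to g\Lambda$. This limit contains $0$. It also contains $\infty$, because the $d_j$-diameter of $g_j\Lambda$ tends to infinity. Thus $E = g\Lambda \cap \G$ is in $\PP$.

We claim that for each $y \in E \cap B(0,1)$ there is a unit vector $v \in V_1$ with
\begin{equation}\label{segment}
y \cdot tv \in E \qquad \text{for } |t| \leq 1.
\end{equation}
Take points $y_j \in g_j\Lambda$ converging to $y$ and, for large $j$, chains that witness their straightness. Along a subsequence, the chains converge in the Hausdorff sense to a compact connected set $L \subset E$ containing $y$, and their endpoints converge to points $a,b \in L$. We have $d(a,y) \geq 1$, $d(y,b) \geq 1$, and
$$d(a,x)+d(x,b) = d(a,b) \qquad \text{for all } x \in L.$$
Lemma \ref{triangle}, applied with $x=y$, gives $a = y\cdot (-sv)$ and $b = y \cdot s'v$ for a unit vector $v$ and numbers $s,s' \geq 1$. Applied to the other points of $L$, it shows that $L$ lies in the segment $\{y\cdot tv : -s \leq t \leq s'\}$. Being connected, $L$ is the whole segment, and the claim follows.

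We blow up once more to make the segments parallel. Given $j$, cover the unit sphere of $V_1$ by finitely many closed sets of diameter at most $1/j$. For each of these sets, the points $y \in E$ that satisfy \eqref{segment} for one of its vectors form a closed set. Finitely many nowhere dense subsets of $E$ cannot cover $E \cap B(0,1)$. Hence there are a member $F_j$ of the cover, a point $z_j \in E$, and a radius $t_j \in (0,1]$ such that every $y \in E \cap B(z_j,t_j)$ satisfies \eqref{segment} for some $v \in F_j$.

Let $E_j = \delta_{j/t_j}(z_j^{-1}\cdot E) \in \PP$. For every $y \in E_j \cap B(0,j)$, there is $v \in F_j$ with $y \cdot tv \in E_j$ for $|t| \leq j$. Along a subsequence, $E_j \to E' \in \PP$ and the sets $F_j$ converge to a single unit vector. This vector lies in $V(E')$.
\end{proof}

For a subspace $V \subset V_1$, the subgroup of $\G$ generated by $V$ is the \textit{Carnot subgroup}
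$$V \times \spn_\R\{\im\langle v,v'\rangle : v,v' \in V\},$$
as one sees by taking commutators. It is a closed Lie subgroup.

\begin{prop}\label{subgroup}
Suppose that $E \in \PP$ maximizes $\dim V(E)$, and that $V = V(E)$ is non-zero. Then $E$ is the Carnot subgroup $H$ generated by $V$.
\end{prop}

\begin{proof}
Let $\xi$ be a smooth horizontal vector field on an open subset of $\G$, and suppose that every integral curve of $\xi$ that meets $E$ lies in $E$. We claim that
\begin{equation}\label{tangent}
\xi(x) \in \{\xi_v(x) : v \in V\} \qquad \text{for all } x \in E \text{ in the domain of } \xi.
\end{equation}
Left translations and dilations of $E$ do not change $V(E)$, so we may assume that $x=0$. Write $\xi(y) = \xi_{v(y)}(y)$, where $v(\cdot)$ is a smooth map to $V_1$. The field $t^{-1}(\delta_t)_*\xi$ has value $\xi_{v(\delta_{1/t}y)}(y)$ at $y$, so as $t \to \infty$ it converges to $\xi_{v(0)}$ in $C^1$ on compact sets. Its local flow preserves $\delta_tE$. By Lemma \ref{compact}, we have $\delta_tE \to E' \in \PP$ along a sequence $t \to \infty$. Integral curves depend continuously on the field and the initial point, so $v(0) \in V(E')$. We also have $V \subset V(E')$, since $V(\delta_tE) = V$. Maximality gives $v(0) \in V$, which is \eqref{tangent}.

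As $0 \in E$, we have $H \subset E$. For the reverse inclusion, conjugate the action so that $\Lambda = E \cup \{\infty\}$. The orbit of $\infty$ is dense in $\Lambda$, so it suffices to show that $\gamma(\infty) \in H$ whenever $\gamma \in \Gamma$ and $\gamma(\infty) \notin \{0,\infty\}$.

Let $x = \gamma^{-1}(0) \in E$, and choose a non-zero $v \in V$. Replacing $v$ by $-v$ if necessary, we may assume that the ray $\{x \cdot tv : t \geq 0\}$ misses $\gamma^{-1}(\infty)$. Then
$$c(t) = \gamma(x\cdot tv), \qquad t \geq 0,$$
is a curve in $E$ that starts at $0$ and converges to $\gamma(\infty)$. It is an integral curve of the horizontal field $\gamma_*\xi_v$ on $\G \setminus \{\gamma(\infty)\}$. Because $\gamma\Lambda = \Lambda$, the claim \eqref{tangent} applies to this field. Thus $c$ is everywhere tangent to the left cosets of $H$. It therefore stays in $H$, and $\gamma(\infty) \in H$.
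\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{mainthm}}]
Since $\Lambda$ is Ahlfors regular and quasisymmetric to $\partial\Gamma$, we have
$$\Hdim(\Lambda) \geq \cdim_{\AR}(\Lambda) = \cdim_{\AR}(\partial\Gamma).$$
If $\Gamma$ acts cocompactly on an isometric copy of a non-compact rank-one symmetric space $S$, then $\Lambda$ is isometric to $\partial S$, for visual metrics based in $S$. By Pansu's theorem \cite[Theorem 5.5]{Pancd}, no space quasisymmetric to $\partial S$ has Hausdorff dimension less than $\Hdim(\partial S)$. Hence equality holds.

Conversely, suppose that equality holds. By Propositions \ref{split} and \ref{subgroup}, we may conjugate the action so that $\Lambda = H \cup \{\infty\}$, where $H$ is generated by a non-zero subspace $V \subset V_1$. The stabilizer $G$ of $\Lambda$ in $\Isom(X)$ contains the left translations by $H$. It also contains the image of $\Gamma$, which does not fix $\infty$. Thus $G$ is transitive on ordered pairs of distinct points of $\Lambda$.

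Let $S \subset C$ be the union of the geodesics with both endpoints in $\Lambda$, and let $\sigma_p$ denote the geodesic symmetry of $X$ at $p$. We claim that $\sigma_p \in G$ for all $p \in S$. By transitivity, we may assume that $p$ lies on the geodesic from $0$ to $\infty$. Choose $g \in G$ that exchanges $0$ and $\infty$. Then $\sigma_pg$ fixes both points and so acts as an automorphism of $\G$. Hence $\sigma_p\Lambda \cap \G = \sigma_pg(H)$ is a subgroup. It contains $V$, because $\sigma_p$ preserves each of the totally geodesic planes $\R v \times (0,\infty)$ through $p$, and hence each circle $\R v \cup \{\infty\}$. Therefore $\sigma_p\Lambda \supset \Lambda$. As $\sigma_p$ is an involution, the claim follows.

Let $p$ and $p'$ be distinct points of $S$. The isometry $\sigma_{p'}\sigma_p \in G$ translates the complete geodesic through them by $2d_X(p,p')$. The orbit of $p$ under its powers stays in $S$ and accumulates at both ends of this geodesic, so these ends are in $\Lambda$. Thus $S$ contains the complete geodesic through any two of its points.

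It follows that $S = H \times (0,\infty)$. Indeed, $S$ contains the vertical lines over $H$ by definition. If $(x,s) \in S$, then the geodesic through $(x,s)$ and $(0,t)$ has its ends in $\Lambda$. As $t \to \infty$, these ends converge to $x$ and $\infty$, so $x \in H$.

We have shown that $S$ is a closed, convex submanifold of $X$. It is therefore totally geodesic and isometrically embedded, and the maps $\sigma_p$ make it a symmetric space. Its sectional curvatures are at most $-1$, and this value is attained on the planes $\R v \times (0,\infty)$ with $0 \neq v \in V$. So $S$ is a non-compact rank-one symmetric space with the required normalization. Finally, $S$ is a closed $\Gamma$-invariant subset of $C$, so $S/\Gamma$ is compact.
\end{proof}

\end{document}
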